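\documentclass[aps,pre,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Scaling exponents of characteristic and backward Lyapunov vectors driven by anharmonic Hamiltonian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive scaling exponents for sub-dominant Lyapunov vectors (LVs) of a lattice tangent equation whose multipliers are generated by an anharmonic chain. At weak coupling the structure factors $S(k)\sim k^\gamma$ of the LV surfaces are obtained in closed form for any bounded ergodic multiplier. Backward LVs have $\gamma=-1$, because orthonormalization cancels the slow part of the multiplier. Characteristic LVs retain this part and have $-2\le\gamma\le-1$. With the hydrodynamic long-time tails as input, we find $\gamma=-3/2$ for both Fermi-Pasta-Ulam $\beta$ and $\Phi^4$ multipliers, and $\gamma=-2$ for multipliers that couple linearly to sound. The cancellation holds beyond perturbation theory: slow multipliers of any strength can be eliminated exactly from the envelope equation of the vectors. That the same exponents hold for the strongly coupled tangent dynamics of thermal lattices remains a conjecture.
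\end{abstract}

\maketitle

\section{Introduction}

The instability of an extended chaotic system is described by its Lyapunov exponents (LEs) and by the corresponding directions in tangent space, the Lyapunov vectors (LVs). The logarithm of the local amplitude of an LV defines a rough surface, whose structure factor behaves as $S(k)\sim k^\gamma$ at small wavenumbers. For the main LV of a dissipative system this surface obeys the Kardar-Parisi-Zhang (KPZ) equation, and $\gamma=-2$~\cite{pik98}. Hamiltonian lattices are an exception~\cite{pik01}, which has been traced to the hydrodynamic fluctuations of their multipliers~\cite{pazo16}.

For the remaining vectors the exponents have come from fits. In dissipative systems, backward LVs (BLVs) give $\gamma\approx-1$ and characteristic LVs (CLVs) give values between $-1.15$ and $-1.2$~\cite{szendro07,pazo08}. A similar crossover appears in the excited states of directed polymers~\cite{rf23}. Paz\'o, L\'opez and Politi~\cite{pazo13} asked for an equation that would do for the bulk of the spectrum what KPZ does for the main LV.

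Romero-Bastida, Paz\'o, L\'opez and Rodr\'iguez~\cite{rb10} measured the exponents in the Fermi-Pasta-Ulam (FPU) $\beta$ and $\Phi^4$ lattices. They found $-0.9$ and $-1.1$ for BLVs, and $-1.4$ and $-1.3$ for CLVs. They suggested that the first pair is a product of orthogonality, regarded the second as apparently nonuniversal, and left the choice of a minimal model open. We know of no later derivation of these exponents.

Here we derive the exponents for the time-reversible minimal model considered in Refs.~\cite{pik98,rb10}. A sub-dominant CLV responds to the difference between the past and the future of the slow multipliers, whereas in a BLV the response cancels. At weak coupling this gives $\gamma=-1$ for BLVs and expresses the CLV exponent through the long-time tail of the multiplier. The FPU-$\beta$ and $\Phi^4$ multipliers then lead to the same value, $-3/2$.

Section~\ref{sec:model} defines the models. Section~\ref{sec:surf} introduces the envelope equation and eliminates the slow multipliers from it. In Sec.~\ref{sec:SS} we compute the structure factors on the lattice and extract the exponents. Section~\ref{sec:disc} compares them with the published measurements and states what remains unproved.

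\section{The models}\label{sec:model}

\subsection{Phase-space dynamics}

We consider a ring of $N$ oscillators with
\be
H=\sum_j\left[\tfrac12p_j^2+V(r_j)+U(q_j)\right],\quad r_j=q_{j+1}-q_j .
\ee
The FPU-$\beta$ model has $V=r^2/2+r^4/4$ and $U=0$. The $\Phi^4$ model has $V=r^2/2$ and $U=-q^2/2+q^4/4$.

The multiplier $\xi_j(t)$ is a local observable, such as $-3q_j^2$ or $3r_j^2$, evaluated along a microcanonical trajectory. We use only that $\xi$ is real, bounded at fixed $N$, stationary, and that each of its ergodic components is translation invariant. For the deterministic chains the last property is the customary ergodic assumption. Stochastic multipliers with these properties are equally admissible.

We write $\hat\xi_q=N^{-1/2}\sum_je^{-iqj}\xi_j$ and, for $q\ne0$,
\be
C(q,t)=\langle\hat\xi_q(t)\hat\xi_q(0)^*\rangle=\int e^{-i\omega t}\sigma(q,d\omega).
\ee
Brackets denote an average over time and over trajectories.

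\subsection{Tangent-space dynamics}

Perturbations obey
\be
\ddot w_j=w_{j+1}-2w_j+w_{j-1}+[1+\varepsilon\xi_j(t)]w_j . \label{model}
\ee
For $\xi_j=-3q_j^2$ and $\varepsilon=1$ this is the tangent equation of the $\Phi^4$ lattice. For any $\varepsilon$ and $\xi=\xi(q)$ it is also a genuine Hamiltonian tangent equation. Indeed, add to $H$ a second $\Phi^4$ field $X_j$ with the coupling $-\frac{\varepsilon}{2}\sum_j\xi_jX_j^2$. The manifold $X=\dot X=0$ is invariant, and Eq.~(\ref{model}) governs the perturbations transverse to it.

The CLVs are the solutions that have the same exponential growth rate in the remote past and in the remote future. The BLVs follow from them by Gram-Schmidt orthonormalization in order of decreasing LE. We use the Euclidean product of the pairs $(w,\dot w)$.

At $\varepsilon=0$ the unstable modes are
\be
\mathbf e_p=(1,\lambda_p)e^{ipj},\qquad \lambda_p^2=2\cos p-1,
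\ee
with $|p|<\pi/3$. The vectors of index $\alpha=2n$ and $2n+1$ have wavenumbers $\pm\kappa$, where $\kappa=2\pi n/N$. Throughout, $0<\kappa<\pi/3$ and
\be
\lambda=\lambda_\kappa,\qquad v=-d\lambda_\kappa/d\kappa=\sin\kappa/\lambda .
\ee

\section{Surface growth picture}\label{sec:surf}

A sub-dominant vector oscillates, and its nodes obstruct the transformation that leads to KPZ. We therefore work with its envelope. Let $w^+$ be the part of $w$ with wavenumbers in $(0,\pi)$, and define
\be
h_j=\tfrac12\ln\left(|w_j^+|^2+|\dot w_j^+|^2\right). \label{surface}
\ee
For a modulated wave, this differs from the surface of Ref.~\cite{rb10} by $\ln|\cos(\text{phase})|$, whose average over a period is constant. Superscripts $C$ and $B$ will distinguish CLVs from BLVs.

Write $w_j=e^{\lambda t}\re[\psi(j,t)e^{i\kappa j}]$ with $\psi$ slowly varying. The resonant parts of the multiplier have wavenumbers near $0$ and $\pm2\kappa$, so we set
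$\varepsilon\xi_j=2\lambda[f+2\re(\eta e^{2i\kappa j})]$ with $f$ real. Keeping first derivatives of $\psi$ in Eq.~(\ref{model}) gives the envelope equation
\be
\partial_t\psi=iv\,\partial_x\psi+f\psi+\eta\psi^* . \label{env}
\ee
The hydrodynamic modes enter through $f$, while $\eta$ describes backscattering. The operator $\partial_t-iv\partial_x$ is of Cauchy-Riemann type, so $x$ and $vt$ scale alike. This agrees with the dynamic exponent $z=1$ observed in the bulk~\cite{szendro07,pazo13}.

Dirac equations of this kind are known for random non-Hermitian operators~\cite{mudry98}, and removing their gauge field by a change of variables is a standard device~\cite{ludwig94,gll00}. The point here is that CLVs and BLVs call for different gauges.

The spatial mean of $f$ multiplies all solutions by a common factor, so we drop it. Assume $\sum_k\sup_t|\hat f_k|<\infty$. The equation $(\partial_t-iv\partial_x)\varphi=f$ then has a bounded solution, given for $k>0$ by
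\be
\hat\varphi_{\pm k}(t)=\pm\int_0^\infty e^{-vk\tau}\hat f_{\pm k}(t\mp\tau)\,d\tau .
\ee
Since $f$ is real,
\be
\widehat{\re\varphi}_k(t)=\frac12\int_0^\infty\! e^{-v|k|\tau}\big[\hat f_k(t-\tau)-\hat f_k(t+\tau)\big]d\tau . \label{odd}
\ee
In frequency this is multiplication by $i\omega/(\omega^2+v^2k^2)$.

Let $\varphi^B$ be the same solution for the mirrored field $f(x,-|t|)$. We claim that the surfaces $h=\ln|\psi|$ of Eq.~(\ref{env}) at $t=0$, regarded as functionals of $(f,\eta)$, satisfy
\begin{subequations}\label{exact}
\begin{align}
h^C[f,\eta]&=\re\varphi+h^C[0,\eta e^{-2i\,\im\varphi}],\\
h^B[f,\eta]&=h^B[0,\eta e^{-2i\,\im\varphi^B}],
\end{align}
\end{subequations}
for vectors with the same LE and for any strength of $f$ and $\eta$.

To prove the first identity, substitute $\psi=e^\varphi\psi'$. This turns Eq.~(\ref{env}) into the same equation with $f=0$ and with $\eta$ replaced by $\eta e^{-2i\,\im\varphi}$. Since $\varphi$ is bounded, growth rates are unchanged in both time directions, and CLVs are mapped onto CLVs.

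For the second identity, let $W_\ell$ be the space of values at $t=0$ of solutions on $t\le0$ whose growth rate in the past is at least $\ell$. A BLV with exponent $\ell$ is an element of $W_\ell$ orthogonal to every $W_{\ell'}$ with $\ell'>\ell$. Only $t\le0$ matters, and there $\varphi^B$ solves the same equation as $\varphi$. Multiplication by $e^{\varphi^B}$ therefore maps the spaces $W_\ell$ of one problem onto those of the other. By Eq.~(\ref{odd}), $\re\varphi^B(x,0)=0$, so this map preserves both scalar products and moduli. It sends BLVs to BLVs with the same surface, as claimed.

For $\eta=0$ the vectors $\psi'$ are plane waves. Then, up to constants,
\be
h^C=\re\varphi,\qquad h^B=0, \label{slow}
\ee
however large $f$ is. The flatness of $h^B$ is a dynamical counterpart of Szeg\H{o}'s asymptotics for orthogonal polynomials on the circle~\cite{szego}. In the Appendix we prove that the LVs of the lattice model (\ref{model}) converge to Eq.~(\ref{slow}) as $N\to\infty$, for macroscopic modulations that produce surfaces of any fixed amplitude.

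Now suppose that $\eta$ is a complex white noise independent of $f$. A local phase rotation leaves its distribution unchanged, so the rotated noises in Eq.~(\ref{exact}) are again white and independent of $f$. Hence
\be
S^B=S_0^B,\qquad S^C=S_0^C+\frac{\varepsilon^2}{4\lambda^2}I(k), \label{add}
\ee
where $S_0^{B,C}$ are the structure factors without slow modes, and
\be
I(k)=\int\frac{\omega^2\,\sigma(k,d\omega)}{(\omega^2+v^2k^2)^2}. \label{I}
\ee
Thus BLVs have the same surface statistics with and without conservation laws. Equation~(\ref{add}) treats white noise formally, as is usual in the field theory of disorder, and ignores the renormalization of coefficients by a cutoff. The next section does not rely on it.

\section{Spatial structure}\label{sec:SS}

\subsection{Weak coupling}

We return to the lattice and compute
\be
\Sigma(k)=\lim_{\varepsilon\to0}\varepsilon^{-2}\langle|\hat h_k|^2\rangle
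\ee
at fixed $N$. Let $s$ stand for $\partial_t$, that is, for $-i\omega$. A rational function of $s$ with no poles on the imaginary axis denotes the corresponding bounded convolution in time. Define
\be
\rho(\lambda,\mu)=\frac{1+\lambda(\lambda+s)}{(1+\lambda^2)[(\lambda+s)^2-\mu^2]} .
\ee
For $\alpha=2n$ or $2n+1$ and $0<k<\kappa$, the result is
\begin{align}
\Sigma(k)=\frac14\int\Big[&|R_++R_-|^2\sigma(k,d\omega)+|R_+|^2\sigma(k+2\kappa,d\omega)\nonumber\\
&+|R_-|^2\sigma(k-2\kappa,d\omega)\Big]. \label{main}
\end{align}
Here $R_+=\rho(\lambda,\lambda_{\kappa+k})$ for both kinds of vector, while
\be
R_-^C=\rho(\lambda,\lambda_{\kappa-k}),\qquad R_-^B=-\rho(\lambda_{\kappa-k},\lambda). \label{Rminus}
\ee
Orthonormalization thus amounts to a change of sign and an exchange of two arguments. We derive Eq.~(\ref{main}) in three steps.

\emph{Covariant planes.} At $\varepsilon=0$ the spaces $E_m$ spanned by $\mathbf e_{\pm2\pi m/N}$, $m=0,\dots,n$, have distinct exponents, larger than all the others. Such a splitting persists under a small bounded perturbation. The new covariant spaces are graphs over the old ones, obtained by contraction, and have expansions in $\varepsilon$ that are uniform in time~\cite{coppel}.

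The perturbed plane $E_n$ therefore consists of the vectors
\be
\re[Z(\mathbf e_\kappa+\varepsilon\mathbf d_\kappa)]+O(\varepsilon^2|Z|),
\ee
where the complex coordinate $Z=|Z|e^{i\theta}$ obeys $\dot Z=\lambda Z+O(\varepsilon|Z|)$. By Eq.~(\ref{model}), the coefficient of $e^{ipj}$ in $\mathbf d_\kappa$ is, for $p\ne\pm\kappa$,
\be
\mathbf d_{p\kappa}=N^{-1/2}\frac{(1,\lambda+s)}{(\lambda+s)^2-\lambda_p^2}\,\hat\xi_{p-\kappa}. \label{d}
\ee
The surface senses only its component along $(1,\lambda)$, namely
\be
\frac{(1,\lambda)\cdot\mathbf d_{p\kappa}}{1+\lambda^2}=N^{-1/2}\rho(\lambda,\lambda_p)\,\hat\xi_{p-\kappa}.
\ee

\emph{Orthonormalization.} To obtain the BLV plane we subtract the orthogonal projection on the span of the vectors $\mathbf e_p+\varepsilon\mathbf d_p+O(\varepsilon^2)$ with $|p|<\kappa$. To first order, the coefficients with $|p|>\kappa$ are unaffected. For $|p|<\kappa$, with $\mu=\lambda_p$, the coefficient $\mathbf d_{p\kappa}$ changes by
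\be
-\frac{(1,\mu)}{1+\mu^2}\big[(1,\mu)\cdot\mathbf d_{p\kappa}+(1,\lambda)\cdot\mathbf d_{\kappa p}^*\big].
\ee
Hence $\rho(\lambda,\mu)$ is replaced by
\begin{multline}
\rho(\lambda,\mu)-\frac{1+\lambda\mu}{(1+\lambda^2)(1+\mu^2)}\\
\times\left[\frac{1+\mu(\lambda+s)}{(\lambda+s)^2-\mu^2}+\frac{1+\lambda(\mu+s)}{(\mu+s)^2-\lambda^2}\right]. \label{GS}
\end{multline}
This expression vanishes at infinity. Its residues at $s=\mu-\lambda$, $\lambda-\mu$ and $-\lambda-\mu$ are, respectively,
\be
0,\qquad-\frac{1+\lambda\mu}{2\lambda(1+\mu^2)},\qquad\frac{1-\lambda\mu}{2\lambda(1+\mu^2)} .
\ee
These are the residues of $-\rho(\mu,\lambda)$, which proves Eq.~(\ref{Rminus}). The pole that disappears is the one that depends on the future.

\emph{Averaging.} The positive-wavenumber part of the vector is proportional to $\mathbf e_\kappa+\varepsilon(\mathbf d_\kappa+e^{-2i\theta}\mathbf d_{-\kappa})^+$. We expand Eq.~(\ref{surface}) and collect the wavenumbers $p=\kappa\pm k$, which gives
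\begin{multline}
\hat h_k=\frac\varepsilon2\big[(R_++R_-)\hat\xi_k+e^{-2i\theta}R_+\hat\xi_{k+2\kappa}\\
+e^{2i\theta}R_-\hat\xi_{k-2\kappa}\big]+O(\varepsilon^2). \label{hk}
\end{multline}
For a CLV, $\dot\theta=O(\varepsilon)$. The first BLV of the pair has the angle of the first CLV, and the second has that angle plus $\pi/2+O(\varepsilon)$. If the two LEs coincide, any covariant basis of the plane may be used.

Each cross term in $|\hat h_k|^2/\varepsilon^2$ has the form $e^{2im\theta}Y(t)$, with $m=\pm1,\pm2$ and $Y$ bounded, stationary and independent of $\varepsilon$. A translation by one site multiplies $Y$ by $e^{\pm2im\kappa}\ne1$, so $Y$ has zero mean on each ergodic component. By the ergodic theorem, its average $Y_T$ over a window of length $T$ satisfies $\langle|Y_T|\rangle\to0$.

Because $\theta$ changes by $O(\varepsilon T)$ within a window, the averaged cross term is at most $\langle|Y_T|\rangle+O(\varepsilon T)$. It vanishes when we let $\varepsilon\to0$ and then $T\to\infty$. The three diagonal terms give Eq.~(\ref{main}).

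\subsection{Long wavelengths}

The kernels in Eq.~(\ref{main}) decay exponentially in time. The formula therefore passes to the limit $N\to\infty$, at fixed $\kappa$ and $k$, whenever $C(q,t)$ converges.

We now assume that $C(q,0)$ is bounded, and that near $q=2\kappa$ the function $C(q,t)$ is continuous in $q$ and dominated by an integrable function of $t$. We also assume
\be
D=\int_{-\infty}^\infty C(2\kappa,t)\,dt>0 .
\ee
These conditions say that static correlations are short ranged and that short waves relax. They place no restriction on the relaxation at small $q$.

We use the partial fractions
\be
\rho(\lambda,\mu)=\frac{1}{2\mu(1+\lambda^2)}\left[\frac{1+\lambda\mu}{s+\lambda-\mu}-\frac{1-\lambda\mu}{s+\lambda+\mu}\right]
\ee
and $\lambda_{\kappa\pm k}=\lambda\mp vk+O(k^2)$. Up to terms bounded uniformly in $k$ and $\omega$,
\be
R_+\simeq-R_-^B\simeq\frac{1}{2\lambda(s+vk)},\quad R_-^C\simeq\frac{1}{2\lambda(s-vk)} . \label{poles}
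\ee
For BLVs the sum $R_++R_-$ is therefore bounded, and the first term of Eq.~(\ref{main}) stays finite as $k\to0$. For CLVs,
\be
\tfrac12(R_++R_-^C)=\frac{i\omega}{2\lambda(\omega^2+v^2k^2)}+O(1),
\ee
in agreement with Eq.~(\ref{odd}).

For either kind of vector, each of the last two terms of Eq.~(\ref{main}) is asymptotic to
\be
\frac{1}{32\lambda^2vk}\int e^{-vk|t|}C(k\pm2\kappa,t)\,dt\simeq\frac{D}{32\lambda^2vk}.
\ee
The bounded remainders change $\Sigma^{1/2}$ by $O(1)$ only. We conclude that, as $k\to0$,
\begin{subequations}\label{asym}
\begin{align}
\Sigma^B(k)&\simeq\frac{D}{16\lambda^2vk},\\
\Sigma^C(k)&\simeq\frac{D}{16\lambda^2vk}+\frac{I(k)}{4\lambda^2},
\end{align}
\end{subequations}
with $I(k)$ given by Eq.~(\ref{I}).

The BLV exponent is thus $-1$ whatever the slow modes are. Since $0\le I(k)\le C(k,0)/(2vk)^2$, the CLV exponent lies between $-2$ and $-1$. The expansion (\ref{poles}) requires $k\ll\kappa\approx\pi\alpha/N$, consistent with the position of the knee in the measured spectra~\cite{rb10}.

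If the multiplier acts on bonds, as in the FPU chain, Eq.~(\ref{d}) acquires the symmetric factor $-4\sin(p/2)\sin(\kappa/2)$. This only multiplies both of Eqs.~(\ref{asym}) by $16\sin^4(\kappa/2)$.

\subsection{Exponents of the characteristic vectors}

In the time domain,
\be
I(k)=\frac{1}{2vk}\int_0^\infty(1-vkt)\,e^{-vkt}\,\re C(k,t)\,dt . \label{It}
\ee
A CLV therefore probes the multiplier on times $t\sim1/(vk)$. A term $A|t|^{-\delta}$ in $C$, with $0<\delta<1$, that persists beyond this time contributes
\be
\tfrac12A\,\delta\,\Gamma(1-\delta)\,(vk)^{\delta-2}. \label{tail}
\ee
A constant term contributes nothing, so frozen fluctuations are invisible.

\emph{A solvable diffusive multiplier.} Take two independent chains of uniformly random spins $\pm1$, in which neighbors are exchanged at unit rate. Let $\xi_j$ be the product of the two spins at site $j$. The correlation of $\xi$ is the square of the random walk kernel. In terms of the modified Bessel function $\mathrm I_0$,
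\be
C(k,t)=e^{-4|t|}\,\mathrm I_0\big(4t\cos(k/2)\big).
\ee
Its Laplace transform is $L(a)=[(a+4)^2-16\cos^2(k/2)]^{-1/2}$, and Eq.~(\ref{It}) equals $(aL)'/(2a)$ at $a=vk$. Hence
\be
D=\frac1{2\sin\kappa},\qquad I(k)\simeq\frac{(vk)^{-3/2}}{8\sqrt2}.
\ee
All our assumptions hold in this example, and the exponents $-1$ and $-3/2$ are exact.

\emph{The $\Phi^4$ multiplier.} For the deterministic chains we take the long-time correlations from fluctuating hydrodynamics~\cite{pomeau75,spohn14}. In the $\Phi^4$ lattice only the energy density $u$ is conserved, and it diffuses with some constant $D_T$. Let $\chi$ be its static susceptibility and $\bar\xi(u)$ the equilibrium mean of the multiplier. The slow part of $\xi$ is $\bar\xi'\delta u+\frac12\bar\xi''\delta u^2+\dots$, and Gaussian averaging gives
\be
C\simeq\chi\bar\xi'^2e^{-D_Tk^2|t|}+\frac{\chi^2\bar\xi''^2\,e^{-D_Tk^2|t|/2}}{2\sqrt{8\pi D_T|t|}} .
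\ee
Inserting this in Eq.~(\ref{It}),
\be
I(k)\simeq\frac{\chi\bar\xi'^2D_T}{2v^3k}+\frac{\chi^2\bar\xi''^2}{16\sqrt{2D_T}}\,(vk)^{-3/2}. \label{phi4}
\ee
The cubic term has a $1/t$ tail and adds a correction of order $k^{-1}\ln(1/k)$. Thus $\gamma=-3/2$ whenever $\bar\xi''\ne0$. This is the generic case, and it holds at high energy, where $\langle q^2\rangle\sim u^{1/2}$.

The linear diffusive term, which accounts for the behavior of the main LV~\cite{pazo16}, would by itself give only $\gamma=-1$. A minimal model for the sub-dominant vectors must also contain the quadratic term.

\emph{The FPU-$\beta$ multiplier.} At zero pressure an even function of $r$ has no linear coupling to sound. In this case nonlinear fluctuating hydrodynamics~\cite{spohn14} gives two diffusive sound peaks, with velocities $\pm c$ and damping constant $D_s$. The energy current is $c(\mathcal E_+-\mathcal E_-)$, where $\mathcal E_\pm$ are the energy densities of the two sound modes.

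These densities are squares of Gaussian fields. At temperature $T$ their correlations are $A_s|t|^{-1/2}e^{\mp ickt}$, with $A_s=T^2/(2\sqrt{8\pi D_s})$. The slow part of the multiplier is $\bar\xi'\delta u+b(\mathcal E_++\mathcal E_-)$, where $b$ is a thermodynamic coefficient. Energy conservation then gives
\be
\omega\hat\xi=\sum_\pm(b\omega\pm\bar\xi'ck)\hat{\mathcal E}_\pm .
\ee
The spectrum of $\mathcal E_\pm$ is $A_s(2\pi|\omega\mp ck|)^{-1/2}d\omega$, so Eq.~(\ref{I}) becomes
\be
I(k)\simeq\sqrt{\frac2\pi}\,\frac{A_s}{k^{3/2}}\int\frac{(by+\bar\xi'c)^2\,dy}{|y-c|^{1/2}(y^2+v^2)^2}. \label{fpu}
\ee
The integral is positive, since $\bar\xi'>0$ for $\xi=3r^2$. The square of the heat mode has a $t^{-2/3}$ tail and, by Eq.~(\ref{tail}), adds a correction of order $k^{-4/3}$. Again $\gamma=-3/2$, although heat transport is anomalous here and normal in the $\Phi^4$ lattice.

\emph{Linear coupling to sound.} If $V$ is not even, or the chain is under pressure, the multiplier generically couples linearly to the sound modes. A term $A\cos(ckt)$ in $C$ gives
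\be
I(k)\simeq\frac{Ac^2}{(c^2+v^2)^2k^2},
\ee
so that $\gamma=-2$.

For $\xi_j=r_j$, the multiplier of a cubic nonlinearity, this value needs no hydrodynamic input. Put $\tilde k=2\sin(k/2)$. The equations of motion and the Gibbs measure give the sum rules
\be
\int\omega^2\sigma(k,d\omega)=T\tilde k^2,\quad\int\omega^4\sigma(k,d\omega)=T\langle V''\rangle\tilde k^4 .
\ee
Jensen's inequality, applied to the normalized measure $\omega^2\sigma$ and the convex function $x\mapsto(x+v^2k^2)^{-2}$, yields
\be
I(k)\ge\frac{T\tilde k^2}{(\langle V''\rangle\tilde k^2+v^2k^2)^2}.
\ee
Together with the upper bound on $I$, this fixes $\gamma=-2$.

\section{Discussion and conclusions}\label{sec:disc}

For Eq.~(\ref{model}) at weak coupling we have obtained $\gamma^B=-1$ and
\be
\gamma^C=\begin{cases}-1,&\text{no slow modes},\\-3/2,&\text{$\Phi^4$ and FPU-$\beta$ multipliers},\\-2,&\text{linear coupling to sound}.\end{cases}
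\ee
This establishes, within the model, the proposal of Ref.~\cite{rb10} that orthogonality makes the BLV exponent universal. It also identifies the two mechanisms involved. Orthogonality removes the slow modes, and the power $1/k$ itself comes from backscattering, which is present in CLVs too.

The measured BLV exponents, $-0.9$ and $-1.1$, are close to $-1$. For CLVs, a sum of terms in $k^{-1}$ and $k^{-3/2}$ has a local slope between $-1$ and $-3/2$, and both measured values, $-1.3$ and $-1.4$, fall in this interval. They may thus be effective exponents of a single asymptotic law. This agreement is a consistency check only, because the measurements were made at strong coupling.

The status of the results is as follows. Equations~(\ref{main}) and (\ref{asym}) are exact under the stated assumptions, but the limit $\varepsilon\to0$ precedes $N\to\infty$. Equations~(\ref{exact}) hold at any coupling for the envelope equation, and their case $\eta=0$ is proved for the slowly modulated lattice. Equations~(\ref{phi4}) and (\ref{fpu}) rest on fluctuating hydrodynamics. We have not proved that the exponents survive in the thermal lattices themselves, where the coupling is of order one.

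There is a heuristic reason to expect that they do. The entropy potential $\mathcal P$ of Lepri, Politi and Torcini~\cite{lepri97} depends on a temporal and a spatial growth rate, and its derivatives $\mathcal P_1$ and $\mathcal P_2$ can be read as the density and the flux of nodes. Suppose that this description holds locally, with arguments $(\partial_th-f,\partial_xh)$ and $\mathcal P$ convex. Conservation of nodes, $\partial_t\mathcal P_1+\partial_x\mathcal P_2=0$, then linearizes to
\be
(\partial_t^2+v^2\partial_x^2)h=\partial_tf,\qquad v^2=\mathcal P_{22}/\mathcal P_{11},
\ee
whose solution is again Eq.~(\ref{odd}).

For short-range multipliers our calculation does not reproduce the CLV exponents near $-1.2$ found in dissipative systems. In related Dirac models backscattering generates a gauge field whose variance grows logarithmically with scale~\cite{gll00}. This might explain the excess, but we have not derived it.

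Finally, the theory makes two predictions that the reversible algorithm of Ref.~\cite{rb10} can test. First, putting the FPU-$\beta$ chain under pressure should move $\gamma^C$ to $-2$ and leave $\gamma^B$ unchanged. Second, Eq.~(\ref{odd}) is odd under time reversal. The sum of the CLV surfaces at $(\mathbf q,\mathbf p)$ and $(\mathbf q,-\mathbf p)$ should therefore lose the hydrodynamic contribution, while their difference keeps it.

\appendix*
\section{The slowly modulated lattice}

Let $N\to\infty$ with $\kappa$ in a compact subinterval of $(0,\pi/3)$, and take
\be
\varepsilon\xi_j(t)=\frac{2\lambda}{N}F(x,\tau),\quad x=\frac jN,\quad\tau=\frac tN .
\ee
Here $F$ is a real trigonometric polynomial in $x$ without constant term. Its coefficients and their $\tau$ derivatives are bounded but need not be small. Define $\varphi$ and $\varphi^B$ as in Sec.~\ref{sec:surf}, using $F$ and the variables $(x,\tau)$.

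We prove that, for $\alpha=2n$ and $2n+1$, Eq.~(\ref{slow}) holds at every site with error $O(N^{-1/2})$. Norms are root mean squares over sites, and constants do not depend on $N$.

\emph{Uniform spectral gaps.} The vector $\mathbf y=e^{-\lambda t}(w,\dot w)$ obeys
\be
\partial_\tau\mathbf y=[N(\mathsf A-\lambda)+\mathsf V]\mathbf y, \label{scaled}
\ee
where the Fourier blocks of $\mathsf A$ and the perturbation are
\be
\mathsf A_p=\begin{pmatrix}0&1\\ \lambda_p^2&0\end{pmatrix},\qquad\mathsf V=2\lambda F\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\ee
For real $\zeta$ with $\pi v/2\le|\zeta|\le3\pi v/2$, let $G=[\partial_\tau+\zeta-N(\mathsf A-\lambda)]^{-1}$, acting on square-integrable functions of $\tau$.

Write $|p|=\kappa+2\pi l/N$. The real parts of the eigenvalues of $N(\mathsf A_p-\lambda)$ stay at a distance at least $c_1(1+|l|)$ from $\zeta$. The block $p$ of $G$ thus has a kernel bounded by $c_2e^{-c_3(1+|l|)|\tau|}$ and a norm $O(1/(1+|l|))$. For fixed $l$, it differs in norm by $o(1)$ from
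\be
\frac{\Pi}{\partial_\tau+\zeta+2\pi vl},\qquad\Pi=\frac1{2\lambda}\begin{pmatrix}\lambda&1\\ \lambda^2&\lambda\end{pmatrix},
\ee
where $\Pi$ projects on $(1,\lambda)$.

Let $g=(\partial_\tau+\zeta-iv\partial_x)^{-1}$ and $0\le\nu\le1$. Truncate $G$ to $|l|\le M$, which costs $O(1/M)$ in norm. Since $\Pi\mathsf V\Pi=F\Pi$, the operator $1-\nu G\mathsf V$ is then close in norm to a block triangular one. Its diagonal blocks are the identity, a truncation of $1-\nu gF$ for $p\approx\kappa$, and the conjugate of this truncation for $p\approx-\kappa$.

The operator $1-\nu gF$ has a uniformly bounded inverse, because
\be
\partial_\tau+\zeta-iv\partial_x-\nu F=e^{\nu\varphi}g^{-1}e^{-\nu\varphi}.
\ee
Choosing first $M$ and then $N$ large, the same is true of $1-\nu G\mathsf V$.

For a linear differential equation with bounded coefficients, invertibility on $L^2$ of the real line is equivalent to an exponential dichotomy~\cite{chicone}. The full Green function is
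\be
G+\nu G\mathsf V(1-\nu G\mathsf V)^{-1}G .
\ee
Its kernel is uniformly bounded, since the kernel of $G$ is bounded and square integrable. This holds throughout each of the two intervals of $\zeta$, and changing $\zeta$ within an interval multiplies the kernel by an exponential. At the midpoints $\zeta=\pm\pi v$ the kernel therefore decays exponentially, with uniform constants.

It follows that Eq.~(\ref{scaled}) has a covariant splitting $E_{\rm fast}\oplus E\oplus E_{\rm slow}$, separated at the rates $\pm\pi v$. By continuity in $\nu$, the first two spaces have dimensions $2n-1$ and $2$. Hence $E$ contains the CLVs of index $2n$ and $2n+1$.

\emph{Characteristic vectors.} For $\psi=e^\varphi$ and any constant $\theta$, Taylor expansion shows that
\be
\mathbf y=\re\big[e^{i\theta+i\kappa j}(\psi,\lambda\psi+N^{-1}\partial_\tau\psi)\big] \label{quasi}
\ee
solves Eq.~(\ref{scaled}) with a residual $O(1/N)$. It is bounded for all $\tau$. By variation of constants, its components in $E_{\rm fast}$ and $E_{\rm slow}$ are integrals of the residual against the decaying kernels, and so are $O(1/N)$. The plane spanned by the vectors (\ref{quasi}) is thus within $O(1/N)$ of $E$.

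\emph{Backward vectors.} Use Eq.~(\ref{quasi}) on $\tau\le0$ with $\psi_+=e^{\varphi^B}$. The component in $E_{\rm slow}$ at $\tau=0$ is an integral over the past only. Therefore
\be
\mathbf b=(1,\lambda)\,a_j,\qquad a_j=\re[e^{i\theta+i\kappa j}\psi_+(x,0)],
\ee
lies within $O(1/N)$ of $E_{\rm fast}\oplus E$. It remains to show that $\mathbf b$ is nearly orthogonal to $E_{\rm fast}$.

Put $\psi_-=\exp[-(\varphi^B)^*]$. On $\tau\le0$ both
\be
e^{\pm\lambda t}\,\re\big[e^{i\theta+i\kappa j}(\psi_\pm,\pm\lambda\psi_\pm+N^{-1}\partial_\tau\psi_\pm)\big]
\ee
solve Eq.~(\ref{model}), written in the time $\tau$, with residuals $O(e^{\pm\lambda t}/N)$. Take an exact solution $(w,\dot w)$ in $E_{\rm fast}$, of unit norm at $\tau=0$. In the past its norm is $O(e^{\lambda t+\pi v\tau})$.

The symplectic product of exact solutions is conserved. The product of $(w,\dot w)$ with either approximate solution therefore has $\tau$ derivative $O(e^{\pi v\tau}/N)$, and it vanishes as $\tau\to-\infty$. At $\tau=0$ it is $O(1/N)$. There $\psi_-=\psi_+$, because $\varphi^B$ is purely imaginary, and we obtain
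\be
\frac1N\sum_ja_j(\dot w_j\mp\lambda w_j)=O(1/N)
\ee
for both signs. So $a$ is orthogonal to both $w$ and $\dot w$ up to $O(1/N)$, and the vectors $\mathbf b$ span the BLV plane to this accuracy.

Finally, projection on positive wavenumbers does not increase the norm, and an error $O(1/N)$ in the norm is $O(N^{-1/2})$ at each site. The envelopes $|e^\varphi|$ and $|e^{\varphi^B(x,0)}|=1$ are bounded away from zero. Taking logarithms gives Eq.~(\ref{slow}).

\begin{thebibliography}{99}
\bibitem{pik98} A. Pikovsky and A. Politi, Nonlinearity \textbf{11}, 1049 (1998).
\bibitem{pik01} A. Pikovsky and A. Politi, Phys. Rev. E \textbf{63}, 036207 (2001).
\bibitem{pazo16} D. Paz\'o, J. M. L\'opez, and A. Politi, Phys. Rev. Lett. \textbf{117}, 034101 (2016).
\bibitem{szendro07} I. G. Szendro, D. Paz\'o, M. A. Rodr\'iguez, and J. M. L\'opez, Phys. Rev. E \textbf{76}, 025202(R) (2007).
\bibitem{pazo08} D. Paz\'o, I. G. Szendro, J. M. L\'opez, and M. A. Rodr\'iguez, Phys. Rev. E \textbf{78}, 016209 (2008).
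\bibitem{rf23} E. Rodr\'iguez-Fern\'andez and J. M. L\'opez, arXiv:2310.13696.
\bibitem{pazo13} D. Paz\'o, J. M. L\'opez, and A. Politi, Phys. Rev. E \textbf{87}, 062909 (2013).
\bibitem{rb10} M. Romero-Bastida, D. Paz\'o, J. M. L\'opez, and M. A. Rodr\'iguez, Phys. Rev. E \textbf{82}, 036205 (2010).
\bibitem{mudry98} C. Mudry, B. D. Simons, and A. Altland, Phys. Rev. Lett. \textbf{80}, 4257 (1998).
\bibitem{ludwig94} A. W. W. Ludwig, M. P. A. Fisher, R. Shankar, and G. Grinstein, Phys. Rev. B \textbf{50}, 7526 (1994).
\bibitem{gll00} S. Guruswamy, A. LeClair, and A. W. W. Ludwig, Nucl. Phys. B \textbf{583}, 475 (2000).
\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials} (AMS, Providence, 1975).
\bibitem{coppel} W. A. Coppel, \emph{Dichotomies in Stability Theory} (Springer, Berlin, 1978).
\bibitem{pomeau75} Y. Pomeau and P. R\'esibois, Phys. Rep. \textbf{19}, 63 (1975).
\bibitem{spohn14} H. Spohn, J. Stat. Phys. \textbf{154}, 1191 (2014).
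\bibitem{lepri97} S. Lepri, A. Politi, and A. Torcini, J. Stat. Phys. \textbf{88}, 31 (1997).
\bibitem{chicone} C. Chicone and Y. Latushkin, \emph{Evolution Semigroups in Dynamical Systems and Differential Equations} (AMS, Providence, 1999).
\end{thebibliography}

\end{document}
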